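\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CON}{Conjecture}
\newtheorem{CLA}{Claim}[section]
\newcommand{\df}{\operatorname{def}}
\newcommand{\ph}{\varphi}
\newcommand{\pb}{\overline{\varphi}}

\begin{document}

\title{Factors of Edge-Chromatic Critical Graphs of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A connected simple graph of maximum degree $\Delta$ is $\Delta$-critical if it has no proper $\Delta$-edge-coloring while all its proper subgraphs have one. Vizing conjectured that such a graph has a 2-factor and that its independent sets contain at most half of its vertices. Chen and Shan found a 2-factor when $\Delta$ is at least half the order. We prove three theorems in which the order is unrestricted. First, for an absolute constant $C$, every $\Delta$-critical graph has a fractional matching that covers \emph{each} vertex with weight at least $1-C/\Delta$. Hence $|N(T)|\ge(1-C/\Delta)|T|$ for every vertex set $T$. Second, every $3/2$-tough $\Delta$-critical graph has a 2-factor once $\Delta$ exceeds an absolute constant. Kanno and Shan had shown this for $\Delta$ at least a third of the order. Third, every $\Delta$-critical graph has a spanning subgraph in which all degrees are 2 or 3.

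\section{Introduction}

All graphs here are finite and simple. We write $n$ for the order of a graph $G$, $\Delta$ for its maximum degree, and $\alpha(G)$ for its independence number. By Vizing's theorem, the chromatic index $\chi'(G)$ is $\Delta$ or $\Delta+1$. A connected graph $G$ is \emph{$\Delta$-critical} if $\chi'(G)=\Delta+1$ and $\chi'(G-e)\le\Delta$ for each edge $e$. Vizing \cite{V65,V68} proposed two conjectures on the spanning structure of these graphs, of which the second implies the first.

\begin{CON}[Independence Number Conjecture]\label{ind}
Every $\Delta$-critical graph $G$ satisfies $\alpha(G)\le n/2$.
\end{CON}

\begin{CON}[2-factor Conjecture]\label{two}
Every $\Delta$-critical graph has a 2-factor.
\end{CON}

Both are known to hold when $\Delta$ is a large enough fraction of $n$. For $\Delta\ge n/2$, Luo and Zhao \cite{LZ} proved Conjecture~\ref{ind}, and Chen and Shan \cite{CS} proved Conjecture~\ref{two}. In 2026, Chen, Folz and Shan \cite{CFS} obtained both for $\Delta\ge n/(5-c)$, where $0<c<1$ is fixed and $n$ is large. A graph $G$ is \emph{$\tau$-tough} if $|X|\ge\tau k$ whenever $G-X$ has $k\ge2$ components. Every 2-tough graph on at least three vertices has a 2-factor, and for general graphs the constant 2 cannot be lowered \cite{EJKS}. Kanno and Shan \cite{KaS} proved Conjecture~\ref{two} for $3/2$-tough graphs with $\Delta\ge n/3$.

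For unrestricted order, Woodall \cite{W11} proved $\alpha(G)<3n/5$. Cao, Chen, Jing and Shan \cite{CCJS} proved $\alpha(G)<(1/2+\varepsilon)n$ when the minimum and maximum degrees are large. Klopp and Steffen \cite{KlS} studied fractional matchings in critical graphs; the existence of a fractional perfect matching lies between the two conjectures. Lower bounds on the average degree, such as those in \cite{CC,TLB}, also bound $\alpha(G)$, because they show that the constant weight $1/\Delta$ covers the vertices well on average. That weight, however, covers a vertex of degree 2 only to the extent $2/\Delta$, and to obtain a factor one has to control every vertex. Our first theorem does this. For a function $f$ on the edges, let $f(v)$ be its sum over the edges at $v$.

\begin{THM}\label{frac}
There is an absolute constant $C$ such that every $\Delta$-critical graph $G$ has a function $f:E(G)\to[0,1/2]$ with
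\[
1-C/\Delta\le f(v)\le 1\qquad\text{for every } v\in V(G).
\]
In particular, $|N(T)|\ge(1-C/\Delta)|T|$ for every $T\subseteq V(G)$.
\end{THM}

Thus $2f$ is a fractional 2-factor up to an error $O(1/\Delta)$ at each vertex. The same weights yield exact 2-factors. Part (1) below replaces the hypothesis $\Delta\ge n/3$ of Kanno and Shan by a constant lower bound.

\begin{THM}\label{tough}
\begin{enumerate}
\item[(1)] There is a constant $\Delta_0$ such that every $3/2$-tough $\Delta$-critical graph with $\Delta\ge\Delta_0$ has a 2-factor.
\item[(2)] For every $\eta>0$ there is $\delta_0$ such that every $(1+\eta)$-tough $\Delta$-critical graph of minimum degree at least $\delta_0$ has a 2-factor.
\end{enumerate}
\end{THM}

The last theorem needs no extra hypothesis. It follows from a short adaptation of Woodall's argument in \cite{W11}.

\begin{THM}\label{twothree}
Every $\Delta$-critical graph has a spanning subgraph in which each vertex has degree 2 or 3.
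\end{THM}

These results settle neither conjecture in full. In particular, we have not been able to remove the error term from Theorem~\ref{frac}, which would prove Conjecture~\ref{ind}. No constants have been optimized.

\section{Notations and Lemmas}

The \emph{deficiency} of a vertex $v$ is $\df(v)=\Delta-d(v)$, and a \emph{$k$-vertex} is a vertex of degree $k$. A \emph{coloring} is a proper edge-coloring, with $\Delta$ colors unless stated otherwise. A vertex \emph{misses} the colors that are on none of its edges, and $\pb(v)$ is the set of colors missed by $v$ under $\ph$. Two colorings \emph{agree outside} a set $Q$ of colors if every color not in $Q$ is on the same edges in both.

An \emph{$(a,b)$-chain} is a component of the subgraph formed by the edges colored $a$ or $b$. To \emph{switch} it is to interchange its two colors; this alters the missing colors only at its ends. Suppose that $v$ misses $b$. To \emph{free $a$ at $v$ using $b$} is to do nothing if $v$ misses $a$, and otherwise to switch the $(a,b)$-chain ending at $v$. We often use the following observation.

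\begin{quote}
$(*)$ If $uv$ is uncolored, $u$ misses $a$ and $v$ misses $b$, then either $uv$ can be colored $a$ or $b$ after switching at most one $(a,b)$-chain, or $u$ and $v$ are the two ends of an $(a,b)$-chain.
\end{quote}

\begin{LEM}[Vizing's Adjacency Lemma]\label{val}
If $xz$ is an edge of a $\Delta$-critical graph, then $z$ has at least $\Delta-d(x)+1$ neighbors of degree $\Delta$ other than $x$. Consequently $z$ has at most $d(x)-1$ neighbors of degree less than $\Delta$, and $\df(x)+\df(z)\le\Delta-2$.
\end{L\EM}

\begin{LEM}[Woodall \cite{W07}]\label{woodall}
For an edge $xy$ of a $\Delta$-critical graph, let $\sigma(x,y)$ count the neighbors of $y$, other than $x$, of degree at least $2\Delta-d(x)-d(y)+2$. Then at least $\Delta-\sigma(x,y)$ vertices $z\in N(x)\setminus\{y\}$ satisfy $\sigma(x,z)\ge2\Delta-d(x)-\sigma(x,y)$.
\end{LEM}

\begin{LEM}[Lov\'asz \cite{L}]\label{lovasz}
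A graph $G$ has a spanning subgraph with all degrees in $\{2,3\}$ if and only if $\sum_{t\in T}(2-d_{G-S}(t))\le3|S|$ for all disjoint $S,T\subseteq V(G)$.
\end{LEM}

For disjoint $S,T\subseteq V(G)$, a component of $G-(S\cup T)$ is \emph{odd} or \emph{even} according to the parity of the number of edges joining it to $T$. The next lemma is Tutte's 2-factor theorem, together with the properties of a minimum barrier recorded in \cite[Section 3]{CS}.

\begin{LEM}\label{barrier}
If $G$ has no 2-factor, then there are disjoint sets $S$ and $T$ with the following properties. The set $T$ is independent, and each of its vertices has no neighbor in an even component and at most one in each odd component. If $c$ is the number of odd components and $i(t)$ is the number of them adjacent to $t$, then
\begin{equation}\label{tutte}
2|S|+\sum_{t\in T}i(t)-2|T|-c\le-2 .
\end{equation}
\end{LEM}

The configuration in the following lemma is the \emph{fork} of Cao and Chen \cite{CC}. We need a version for graphs that need not be critical, so we include a proof.

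\begin{LEM}\label{fork}
Let $x,y,w,z_1,z_2,t_1,t_2$ be distinct vertices of a graph $H$ with $xy\in E(H)$. Let $\ph$ be a coloring of $H-xy$ with $k$ colors in which $y$ misses some color. Suppose that
\begin{enumerate}
\item[(1)] $yw,wz_1,wz_2,z_1t_1,z_2t_2$ are edges with five distinct colors, all missed by $x$;
\item[(2)] $t_2$ misses $\ph(z_1t_1)$ and $t_1$ misses $\ph(z_2t_2)$; and
\item[(3)] four further colors $\delta_1,\dots,\delta_4$ are missed by each of $x,t_1,t_2$.
\end{enumerate}
Then $H$ has a coloring with $k$ colors.
\end{LEM}

\begin{proof}
Suppose not. Let $\alpha\in\pb(y)$ and $\beta=\ph(yw)$. Then $x$ does not miss $\alpha$. By $(*)$, as long as $x$ misses a color $c$, an $(\alpha,c)$-chain with an end outside $\{x,y\}$ avoids $x$ and $y$. For $c=\beta$ it also avoids $w$.

If $t_1$ and $t_2$ both miss $c$, let $c\to c'$ denote switching all $(c,c')$-chains that end at $t_1$ or $t_2$. Afterwards both vertices miss $c'$. Perform $\delta_1\to\alpha$, $\alpha\to\beta$ and $\delta_2\to\alpha$. Now $t_1$ and $t_2$ miss $\alpha$ and $\beta$, and the five edges have kept their colors.

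For $i=1,2$ in turn, let $b$ and $\gamma$ be the colors of $wz_i$ and $z_it_i$, and perform $\alpha\to b$. If $wz_i$ keeps its color, perform $\delta_{i+2}\to\alpha$. Otherwise $wz_i$ now has color $\alpha$. In that case perform $\beta\to\alpha$, which does not affect $wz_i$. Switch the $(\alpha,\gamma)$-chain at $t_i$, which starts with $t_iz_iw$, and then switch the $(\alpha,b)$-chain at $t_i$. The vertex $t_{3-i}$ misses $\alpha$, $\gamma$ and $b$, so it is on neither chain. Now $wz_i$ has color $\gamma$ and $z_it_i$ has color $b$. Finish with $\alpha\to\beta$ and $\delta_{i+2}\to\alpha$. In both cases (1) and (2) still hold, and $t_1,t_2$ miss $\alpha$, $\beta$ and the color of $wz_i$.

Consider the subgraph formed by $xy$ and the edges that have color $\alpha$ or one of the five colors in (1). In it, $t_1$ and $t_2$ have degree one. It therefore suffices to color this subgraph with these six colors after deleting $z_1t_1$ and $z_2t_2$. So we may assume that each $z_i$ misses a color $\gamma_i$, namely the former color of $z_it_i$.

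Let $c$ and $b$ be the colors of $wz_1$ and $wz_2$. At $z_2$, free $\alpha$ using $\gamma_2$ and then $\beta$ using $\alpha$. At $z_1$, free $\alpha$ using $\gamma_1$ and then $c$ using $\alpha$; this gives $wz_1$ the color $\alpha$. Uncolor $yw$, $wz_1$ and $wz_2$. The vertices now miss at least the following colors:
\[
x:\beta,b,c;\qquad y:\alpha,\beta;\qquad w:\alpha,\beta,b;\qquad z_1:\alpha,c;\qquad z_2:\beta,b .
\]

Free $b$ at $z_1$ using $\alpha$. If $y$ still misses $\alpha$, color $xy,yw,wz_1,wz_2$ with $\beta,\alpha,b,\beta$. So we may assume that the switched chain joined $z_1$ to $y$. Now $y$, $z_1$ and $z_2$ all miss $b$.

If $\alpha$ can be freed at $z_1$ using $c$ without affecting $w$, do so and color the four edges with $\beta,b,\alpha,\beta$. Otherwise an $(\alpha,c)$-chain joins $z_1$ to $w$, and we can free $\alpha$ at $x$ using $c$ without affecting $w$. Now $x$ and $w$ both miss $\alpha,\beta,b$.

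Finally, free $\alpha$ at $z_1$ using $b$, and color $wz_1$ with $\alpha$. One of $y,z_2$ still misses $b$. Color its edge to $w$ with $b$, and the edge from the other one to $w$ with $\beta$. The vertex $y$ still misses one of $\alpha,\beta,b$, and this color can be given to $xy$. This is a contradiction.
\end{proof}

\section{A Detour to Vertices of Large Deficiency}

In this section $G$ is $\Delta$-critical. For vertices $z$ and $x$, define
\[
L(z)=\sum_{u\in N(z)}\df(u),\qquad \omega(z)=\frac{\Delta}{\Delta+L(z)},\qquad P(x)=\sum_{z\in N(x)}\omega(z).
\]
By Lemma~\ref{val}, $\omega(z)\ge1/d(x)$ for $z\in N(x)$. Hence $1\le P(x)\le d(x)$.

We first show that a vertex $x$ of large deficiency behaves as if its degree were $O(P(x))$: its other edges can be uncolored and later restored. As in Woodall's lemma, a neighbor of $x$ acquires a new missing color by recoloring an edge to a deficient vertex.

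\begin{LEM}\label{restore}
Let $\df(x)\ge200$, let $y\in N(x)$, and let $\ph$ be a coloring of $G-xy$. There is a set $A$ of colors present at $x$ such that
\begin{enumerate}
\item[(1)] $|A|\le2000P(x)$ and $\pb(y)\subseteq A$; and
\item[(2)] if $F$ consists of at most 13 edges at $x$ with colors outside $A$, and $Q$ is a set of at most 74 colors that meets $\pb(y)$, then no coloring of $G-F$ agrees with $\ph$ outside $Q$.
\end{enumerate}
Moreover, $P(x)\ge\sqrt{d(x)}/100$.
\end{LEM}

\begin{proof}
Fix a set $B$ of 100 colors missed by $x$, and write $P=P(x)$. A \emph{token} at $z\in N(x)$ is a pair $(u,\mu)$ with $u\in N(z)\setminus\{x,y\}$ and $\mu\in\pb(u)$. Its \emph{edge color} is $\gamma=\ph(zu)$, and it \emph{involves} the colors $\mu$ and $\gamma$. There are at least $L(z)-\Delta$ tokens at $z$, by Lemma~\ref{val}. At most $2\Delta$ of them involve any given color.

Call the token \emph{blocked} if, for some $\beta\in B\setminus\{\mu,\gamma\}$, one of the following holds:
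\begin{itemize}
\item a $(\beta,\mu)$-chain has ends $x$ and $u$;
\item after $\mu$ is freed at $x$ using $\beta$, a $(\mu,\gamma)$-chain has ends $x$ and $u$.
\end{itemize}
Each triple $(\beta,\mu,\gamma)$ accounts for at most two vertices $u$, and $u$ and $\gamma$ determine $z$. So, over all $z$ together, at most $200\Delta$ blocked tokens have a given edge color.

We define sets $N_j\subseteq N(x)$ for $j=\Delta,\Delta-1,\dots,0$. Let $A_j$ denote the set of colors on the edges from $x$ to $N_j$. Put $N_\Delta=N(x)$. For $j<\Delta$, let $N_j$ consist of the vertices $z\in N(x)$ that have at most $600(j+1)\Delta$ unblocked tokens and at most $600(j+1)\Delta$ tokens with edge color outside $A_{j+1}$.

\begin{CLA}\label{size}
$|N_j|\le2000(j+1)P$ for every $j$.
\end{CLA}

Let $n_j=|N_j|/P$. We use downward induction, starting from $n_\Delta\le\Delta$. Counting tokens gives
\[
\sum_{z\in N_j}\frac1{\omega(z)}\le\bigl(1200(j+1)+2\bigr)|N_j|+200|N_{j+1}| .
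\]
By the Cauchy--Schwarz inequality, the left side is at least $|N_j|^2/P$. Thus $n_j^2\le(1200(j+1)+2)n_j+200n_{j+1}$. If $n_j>2000(j+1)$, then $n_{j+1}<2n_j$ by induction, and so $n_j<1602(j+1)$. This contradiction proves the claim.

\begin{CLA}\label{noext}
Let $F$ consist of at most 13 edges $xz$ with $z\notin N_0$, and let $Q$ be a set of at most 74 colors that meets $\pb(y)$. Then no coloring of $G-F$ agrees with $\ph$ outside $Q$.
\end{CLA}

Suppose that there is such a coloring. We modify it in rounds $j=0,\dots,\Delta-1$, adding to $Q$ every color whose class we change. At the start of round $j$, every uncolored edge will be of the form $xz$ with $z\notin N_j$. During the round we treat each of these edges once. We either color it, or color it and uncolor one edge $xz'$ with $z'\notin N_{j+1}$. Since $N_\Delta=N(x)$, we end with a coloring of $G$, which is impossible.

Each treatment adds at most five colors to $Q$. So during round $j$ we have $|Q\cup B|\le239(j+1)$, and at most $478(j+1)\Delta$ tokens at a vertex involve a color of $Q\cup B$. Let $xz$ be the edge to be treated. At most $|Q|$ edges at $z$ are uncolored or have a color in $Q$; for $z=y$ this uses $Q\cap\pb(y)\ne\emptyset$. Hence $z$ currently misses some $a\in Q$. As $z\notin N_j$, one of two cases applies.

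\emph{Case 1.} More than $122\Delta$ unblocked tokens at $z$ involve no color of $Q\cup B$.

Two of these tokens, $(u,\mu)$ and $(u,\mu')$, have the same vertex $u$. Let $\gamma=\ph(zu)$, and choose distinct $\beta,\beta'\in B\setminus Q$. They exist because initially $|B\setminus Q|\ge26$, and colors of $B$ are added to $Q$ only in this case, which occurs at most 13 times. The classes of $\beta,\beta',\mu,\mu',\gamma$ are still as in $\ph$.

Free $\mu$ at $x$ using $\beta$, and switch the $(\mu,\gamma)$-chain at $u$. Since $(u,\mu)$ is unblocked, $zu$ now has color $\mu$ and $x$ misses $\mu$. Free $\mu'$ at $x$ using $\beta'$. Since $(u,\mu')$ is unblocked, $u$ still misses $\mu'$. By $(*)$, either we can color $xz$, or an $(a,\mu')$-chain has ends $x$ and $z$. In the latter case free $a$ at $u$ using $\mu'$, recolor $zu$ with $a$, and color $xz$ with $\mu$.

\emph{Case 2.} More than $122\Delta$ tokens at $z$ have edge color outside $A_{j+1}\cup Q\cup B$.

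The vertices of these tokens have total deficiency more than $122\Delta$. So two of them currently miss a common color $\mu\notin B$. At one of these two, say $u$, we can free $a$ using $\mu$ without affecting $z$. Let $\gamma=\ph(zu)$, and recolor $zu$ with $a$. If an edge $xz'$ has color $\gamma$, uncolor it; here $z'\notin N_{j+1}$ because $\gamma\notin A_{j+1}$. Then color $xz$ with $\gamma$. This proves Claim~\ref{noext}.

\medskip
Take $A=A_0$. The two claims give (2) and the bound on $|A|$. A color $\gamma\in\pb(y)$ is on some edge $xz$. Moving it from $xz$ to $xy$ and applying Claim~\ref{noext} with $Q=\{\gamma\}$ shows that $\gamma\in A$.

Claim~\ref{noext} with $F=\{xy\}$ shows that $y\in N_0$. Hence $y$ has at most $(600+|A_1|)\Delta$ tokens, and $1/\omega(y)\le602+4000P\le5000P$. This holds for every $y\in N(x)$, so $P\ge d(x)/(5000P)$.
\end{proof}

Put $d_0=16\cdot10^6$, and call a vertex \emph{low} if its deficiency is at least $d_0$. A low vertex $t$ distributes its deficiency among its neighbors $z$ in the shares
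\[
g(t,z)=\df(t)\,\omega(z)/P(t).
\]
Let $g(z)$ be the total received by $z$.

Suppose that $z$ has a low neighbor. Choose a low neighbor $x(z)$ minimizing $P$, and put $p(z)=P(x(z))$. Fix a coloring $\ph_z$ of $G-x(z)z$ and a set $A(z)$ as in Lemma~\ref{restore}. Define
\[
X(z)=\{x(z)\}\cup\{w\in N(z):\ph_z(zw)\in A(z)\}.
\]
Since $\omega(z)L(z)\le\Delta$, and since the $\df(z)+1$ colors missed by $z$ lie in $A(z)$, we have
\begin{equation}\label{gz}
g(z)\le\Delta/p(z)\qquad\text{and}\qquad |X(z)|+\df(z)\le2000\,p(z).
\end{equation}
If $z$ has no low neighbor, then $g(z)=0$ and we put $X(z)=\emptyset$.

\begin{LEM}\label{load}
For every vertex $w$, the sum of $g(z)$ over all $z\in N(w)$ with $w\notin X(z)$ is at most $10^6\Delta$.
\end{LEM}

\begin{proof}
Suppose not. Let $Z$ be the set of those $z$ in the sum that have a low neighbor, and choose $y\in Z$ minimizing $p(y)$. Write $x=x(y)$, $p=p(y)$, $\ph=\ph_y$ and $A=A(y)$. Fix $\alpha\in\pb(y)$, and let $\beta=\ph(yw)$. Then $\alpha\in A$ and $\beta\notin A$.

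A \emph{leg} is a pair $(z,t)$ in which $z\in Z$ and $t$ is a low neighbor of $z$. Its \emph{tip} is $t$ and its \emph{weight} is $g(t,z)$. As $P(t)\ge p(z)\ge p\ge1$, a leg has weight at most $\df(t)/p$. The legs with a given $z$ have total weight at most $\Delta/p$, and those with a given tip $t$ have total weight at most $\df(t)$.

Discard the legs containing $x$, $y$ or $w$. The \emph{first} and \emph{second colors} of a remaining leg are $\ph(wz)$ and $\ph(zt)$. Discard also the legs whose first color is in $A$. The discarded weight is at most $2006\Delta$. We distinguish two cases.

\emph{Case 1.} For some color $\gamma$, the tips of the legs with second color $\gamma$ have total deficiency more than $200\Delta$. We keep only these legs.

\emph{Case 2.} There is no such color. Then the legs with any given second color have total weight at most $200\Delta/p$. We discard the legs whose second color is in $A$, losing weight at most $4\cdot10^5\Delta$.

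Choose a set $D=\{\delta_1,\dots,\delta_8\}$ of colors missed by $x$, other than $\beta$ and (in Case 1) $\gamma$. Let $Q$ consist of $\alpha$, $\beta$, the colors of $D$, and (in Case 1) $\gamma$.

We select six vertex-disjoint legs one at a time, changing the coloring so that $x$ and all selected tips miss every color of $D$. Each selection adds at most ten colors to $Q$, so that always $|Q|\le74$. Call a leg \emph{available} if it is disjoint from the selected legs, its first color is not in $Q$, and, in Case 2, its second color is not in $Q$.

The tips of the available legs have total deficiency more than $96\Delta$. Indeed, in Case 1 at most $74+24$ legs are unavailable, and their tips have total deficiency at most $98\Delta$. In Case 2 the unavailable legs have weight at most $(74+74\cdot200+24)\Delta$. The available legs then have weight more than $96\Delta$, and this weight is at most the total deficiency of their tips.

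Let $t$ be the tip of an available leg, and let $\mu$ be a color currently missed by $t$. Call $(t,\mu)$ \emph{tied} if, for some $\delta\in D$, a $(\delta,\mu)$-chain has $t$ as one end and $x$ or a selected tip as the other. There are at most $48\Delta$ tied pairs. If $t$ misses at most eight untied colors outside $Q$, then it is in at least $\df(t)-82\ge\df(t)/2$ tied pairs. So some available leg has a tip $t$ that misses nine untied colors outside $Q$.

Select this leg. Choose eight of the nine colors, $\mu_1,\dots,\mu_8$, different from its first color, and free $\delta_j$ at $t$ using $\mu_j$ for each $j$. The eight pairs of colors are disjoint, and neither $x$ nor an earlier tip is affected. Add $\mu_1,\dots,\mu_8$ and the two colors of the leg to $Q$.

Let $(z_i,t_i)$, $1\le i\le6$, be the selected legs. Their colors, and the class of $\beta$, are as in $\ph$, and $y$ still misses $\alpha$. Let $F$ be the set of edges at $x$ whose color is $\beta$, a first color of a selected leg, or (in Case 2) a second color of a selected leg. Then $|F|\le13$, and no edge of $F$ has a color in $A$. Uncolor $F$.

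In Case 1, each $t_i$ is an end of a $(\gamma,\delta_1)$-chain. At most one of the tips is on the chain containing $x$, and at most two are on the chain containing $y$. Switch the chains at the other tips. At least three edges $z_it_i$ now have color $\delta_1$. Switch the $(\delta_1,\delta_2)$-chain at one of these three tips; this affects at most one of the other two. We obtain two legs with second colors $\delta_1$ and $\delta_2$, each missed by the tip of the other.

In Case 2, for $1\le i\le4$, switch the $(\ph(z_it_i),\delta_i)$-chain at $t_i$. The four pairs of colors are disjoint, and $x$ misses all of them. Afterwards $z_it_i$ has color $\delta_i$, and $\delta_i$ is present at no more than one other tip. So at most four of the six pairs among these four legs are spoiled. Again two legs have distinct second colors, each missed by the tip of the other.

In both cases $\delta_5,\dots,\delta_8$ are missed by $x$ and by both tips. Apply Lemma~\ref{fork} to the graph formed by $xy$ and the edges with colors in $Q$, using the colors of $Q$. The result is a coloring of $G-F$ that agrees with $\ph$ outside $Q$. This contradicts Lemma~\ref{restore}(2).
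\end{proof}

\section{Proofs of the Main Results}

The constants implicit in $O(\cdot)$ are absolute.

\begin{proof}[Proof of Theorem~\ref{frac}]
We may assume that $\Delta$ is large, since otherwise $f=0$ works with a large enough $C$. Call a vertex \emph{small} if its degree is at most $d_0$. Small vertices are low. By Lemma~\ref{val}, a neighbor of a small vertex is not low, and every vertex has fewer than $d_0$ small neighbors. By Lemma~\ref{restore}, a low vertex $t$ that is not small has $P(t)\ge40$.

For adjacent $t$ and $z$, let
\[
\hat g(t,z)=\begin{cases}\df(t)/d(t)&\text{if $t$ is small,}\\ g(t,z)&\text{if $t$ is low but not small,}\\ 0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad \rho(z)=\frac1\Delta\sum_{t\in N(z)}\hat g(t,z).
\]
If $t$ is low, then $\sum_z\hat g(t,z)=\df(t)$. Also $\hat g(t,z)\le d_0\,g(t,z)$, because $\omega(z)\ge1/d(t)$ and $P(t)\le d(t)$. Therefore
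\begin{equation}\label{rho}
\rho(z)\le d_0\,g(z)/\Delta .
\end{equation}

\begin{CLA}
$\rho(z)\le1$ for every vertex $z$.
\end{CLA}

The neighbors of $z$ that are not small contribute at most $1/40$ in total. Suppose that $z$ has $k\ge1$ small neighbors, and let $d$ be their least degree. Each of them contributes at most $1/d$, so we are done if $k\le d/2$. If $k>d/2$, then $L(z)>d\Delta/4$ and $\omega(z)<4/d$. Every low neighbor then contributes at most $1/d$, and by Lemma~\ref{val} there are at most $d-1$ of them. This proves the claim.

\medskip
For adjacent $z$ and $w$, let $\theta(z,w)=1$ if $w$ is small or $w\in X(z)$, and let $\theta(z,w)=1-\rho(z)$ otherwise. Define
\[
f_0(uv)=\bigl(\theta(u,v)\theta(v,u)+\hat g(u,v)+\hat g(v,u)\bigr)/\Delta .
\]
Every edge at a small vertex $u$ has weight $1/d(u)$. For any vertex $v$,
\[
\Delta f_0(v)=\sum_{u\in N(v)}\theta(u,v)\theta(v,u)+\Delta\rho(v)+\begin{cases}\df(v)&\text{if $v$ is low,}\\0&\text{otherwise.}\end{cases}
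\]
The sum on the right is at most $d(v)-\rho(v)(d(v)-|X(v)|-d_0)$. So \eqref{gz} and \eqref{rho} give
\[
\Delta f_0(v)\le\Delta+\rho(v)\bigl(\df(v)+|X(v)|+d_0\bigr)\le\Delta+2001d_0 .
\]
The same sum is at least $d(v)-\Delta\rho(v)-\sum\rho(u)$, where $u$ runs over the neighbors of $v$ with $v\notin X(u)$. So \eqref{rho} and Lemma~\ref{load} give
\[
\Delta f_0(v)\ge\Delta-d_0-10^6d_0 .
\]

Let $\varepsilon=2001d_0/\Delta$. Obtain $f$ from $f_0$ by multiplying the weight of every edge with no small end by $1-d_0\varepsilon$. A small vertex $v$ has $f(v)=1$. At any other vertex $v$, the edges to small vertices have total weight $s\le1-1/d_0$, by Lemma~\ref{val}. Hence
\[
f(v)\le s+(1-d_0\varepsilon)(1+\varepsilon-s)\le1 .
\]
Clearly $f(v)\ge1-O(1/\Delta)$. By construction and Lemma~\ref{restore}, $f$ also has the following properties.
\begin{enumerate}
\item[(F1)] Every edge at a small vertex $u$ has weight $1/d(u)$.
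\item[(F2)] An edge $uv$ with no small end has weight at most $1/\Delta+200/\sqrt{\min\{d(u),d(v)\}}\le1/10$.
\item[(F3)] An edge with no low end has weight at most $1/\Delta$.
\end{enumerate}
In particular $f\le1/2$. Finally, for any vertex set $T$ we have $\sum_{t\in T}f(t)\le\sum_{s\in N(T)}f(s)\le|N(T)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tough}]
Suppose that $G$ has no 2-factor. Take $S$, $T$, $c$ and $i(t)$ from Lemma~\ref{barrier}, so that each $t\in T$ has exactly $d(t)-i(t)$ neighbors in $S$. Let $f$ be the function constructed above.

(1) Since $G$ is $3/2$-tough and $\Delta$ is large, the minimum degree is at least 3. For $j=0,1,2$, let $t_j$ count the vertices $t\in T$ with $i(t)=j$. Let $t_3$ count those with $i(t)\ge3$.

\begin{CLA}\label{hall}
$3t_0+3t_1+2t_2\le4|S|$.
\end{CLA}

Each $s\in S$ sends charge to its neighbors. If $s$ has no neighbor of degree 3, it sends $4f(st)$ to each neighbor $t$. Otherwise it sends 2 to each neighbor of degree 3, nothing to the $\Delta$-vertices outside $X(s)$, and $4f(st)$ to every other neighbor $t$.

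We check that $s$ sends at most 4. This is clear if $s$ has no neighbor of degree 3. If it has one, then $s$ is not low, and it has at most two neighbors of degree less than $\Delta$. Also $p(s)\le3$, and so $|X(s)|\le6000$ by \eqref{gz}. If $s$ has exactly one neighbor of degree 3, then by (F1)--(F3) it sends at most $2+1+O(1/\Delta)$.

Suppose that $s$ has two neighbors of degree 3. One of them is $x=x(s)$; let $x'$ be the other. Work in $\ph_s$, and let $s$ miss $\alpha$. If $x$ missed the color of $sx'$, we could free $\alpha$ at $x'$ using a color missed by both $x$ and $x'$; by $(*)$ this does not affect $s$. We could then recolor $sx'$ with $\alpha$ and give its old color to $xs$, a contradiction. So the two colors present at $x$ are $\alpha$ and $\ph_s(sx')$. Hence $X(s)\subseteq\{x,x'\}$, and $s$ sends exactly 4.

Now let $t\in T$ have $i=i(t)\le2$. If $d(t)=3$, then $t$ receives $2(3-i)$. If $4\le d(t)\le d_0$, then it receives $4(1-i/d(t))\ge4-i$. If $d_0<d(t)<\Delta$, then by (F2) it receives at least $4(4/5-O(1/\Delta))\ge3$.

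Finally let $d(t)=\Delta$. A vertex $s$ with a neighbor of degree 3 has $g(s)\ge(\Delta-3)/9$. By Lemma~\ref{load}, only $O(1)$ neighbors of $t$ in $S$ withhold their charge from $t$. By (F3), $t$ loses only $O(1/\Delta)$ in this way, and so it still receives at least 3.

In every case $t$ receives at least 3 if $i\le1$, and at least 2 if $i=2$. This proves the claim.

\medskip
By \eqref{tutte},
\begin{equation}\label{cbound}
c\ge2|S|+2-2t_0-t_1+t_3 .
\end{equation}
If $c+t_0\le1$, then \eqref{cbound} gives $t_0+t_1\ge2|S|+1$, contrary to Claim~\ref{hall}. Otherwise delete $S$ and all $t\in T$ with $i(t)\ge2$. At least $c+t_0\ge2$ components remain, so toughness gives $2(|S|+t_2+t_3)\ge3(c+t_0)$. Together with \eqref{cbound}, this yields
\[
3t_0+3t_1+2t_2\ge4|S|+6+t_3,
\]
again contrary to Claim~\ref{hall}.

(2) We may assume that $\eta<1$. Every odd component has an edge to $T$, so \eqref{tutte} gives $|T|>|S|$. Toughness gives $c\le|S|+|T|$, and then \eqref{tutte} gives $\sum_t i(t)\le3|T|$. So at most $\eta|T|/4$ vertices of $T$ have $i(t)>12/\eta$.

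Take $\delta_0$ large. By (F2), each other vertex of $T$ has edges of total weight at least $1-\eta/4$ to $S$. Hence $|S|\ge(1-\eta/2)|T|$, and in particular $|T|\ge2$.

Delete $S$. In each odd component, delete also the ends in that component of all but one of its edges to $T$. The vertices of $T$ now lie in distinct components. By \eqref{tutte}, the number of deleted vertices is at most
\[
|S|+\sum_t i(t)-c\le2|T|-|S|\le(1+\eta/2)|T| .
\]
This contradicts the toughness of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twothree}]
Call a vertex \emph{light} if its degree is less than $\Delta/2$, and let $k(s)$ be the number of light neighbors of $s$. Every vertex $s$ starts with charge 3. It sends $2/d(t)$ to each neighbor $t$ that is not light, and divides the rest equally among its light neighbors.

Suppose first that $k(s)=0$, and let $d\ge\Delta/2$ be the least degree of a neighbor of $s$. By Lemma~\ref{val}, $s$ sends at most $2(d-1)/d+2(\Delta-d+1)/\Delta\le3$.

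Suppose next that $s$ has a light neighbor $x$ of degree $d$. Then $k(s)\le d-1$, and the neighbors of $s$ that are not light receive at most $2(\Delta-k(s))/\Delta+2(d-1-k(s))/\Delta<3$ in total. So $s$ sends to $x$ at least
\begin{equation}\label{share}
\frac{1-2(d-1)/\Delta}{k(s)}+\frac4\Delta\ \ge\ \frac1{d-1}.
\end{equation}

Choose $y\in N(x)$ maximizing $k=k(y)$. Light vertices are not counted by $\sigma(x,z)$, so $k(z)\le\Delta-\sigma(x,z)$ for all $z\in N(x)$. By Lemma~\ref{woodall}, at least $k$ neighbors $z$ of $x$ have $k(z)\le d-k$. Therefore
\[
\sum_{z\in N(x)}\frac1{k(z)}\ge\frac{k}{d-k}+\frac{d-k}{k}\ge2 .
\]
By \eqref{share}, $x$ receives at least $2(1-2(d-1)/\Delta)+4d/\Delta>2$.

Thus every vertex $t$, light or not, receives at least 2 from all its neighbors together, and at least 1 from any $d(t)-1$ of them. For disjoint sets $S$ and $T$, each $t\in T$ therefore receives at least $2-d_{G-S}(t)$ from $S$. Since $S$ sends at most $3|S|$, Lemma~\ref{lovasz} completes the proof.
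\end{proof}

\end{document}
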